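# Short proofs of Shao's theorems on state-dependent switching diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that the Euler–Maruyama scheme for a state-dependent regime-switching diffusion with additive noise has strong $L^1$ order $1/2$. We prove this with one Lipschitz inequality and one application of Gronwall's lemma, without a separate analysis of the switching error. One further estimate covers multiplicative noise. We also give a short proof of his invariant-measure theorem, with an exponential rate. The printed hypotheses of that theorem are inconsistent, so we prove a version in which the conflicting hypotheses are removed.

## 1. Setting and results

Let $S=\{1,\dots,N\}$ with $N\ge2$, and let $E=\mathbb R^n\times S$. Let $Q(x)=(q_{ij}(x))$ be conservative rate matrices, Borel in $x$, with
$$H=\sup_{x,i}\sum_{j\ne i}q_{ij}(x)<\infty .$$
Starting from $0$, lay out consecutive half-open intervals $\Gamma_{ij}(x)$, $i\neq j$, of lengths $q_{ij}(x)$, in lexicographic order. They lie in $[0,M]$, where $M=N(N-1)H$. Put
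$$h(x,i,z)=\sum_{j\ne i}(j-i)\mathbf 1_{\Gamma_{ij}(x)}(z).$$

Let $W$ be an $n$-dimensional Brownian motion. Let $\Pi$ be an independent Poisson measure on $(0,\infty)\times[0,M]$ with intensity $dt\,dz$. The switching diffusion $U=(X,\Lambda)$ solves
$$dX_t=b(U_t)\,dt+\sigma(U_t)\,dW_t,\qquad d\Lambda_t=\int h(X_t,\Lambda_{t-},z)\,\Pi(dt,dz).$$
Its transition kernel is $P_t$.

For $\delta\in(0,1)$ write $\underline t=\delta\lfloor t/\delta\rfloor$. Shao's scheme $\hat U=(Y,\Lambda')$ has the same starting point and the same noises:
$$dY_t=b(\hat U_{\underline t})\,dt+\sigma(\hat U_{\underline t})\,dW_t,\qquad d\Lambda'_t=\int h(Y_{\underline t},\Lambda'_{t-},z)\,\Pi(dt,dz).$$

Matrix norms are Hilbert–Schmidt norms, and $C$ may change from line to line. Theorem numbers and hypotheses quoted from [1] refer to its arXiv version. That paper has two main results, and we treat both.

**Theorem 1.** *Suppose that $b$, $\sigma$ and the rates $q_{ij}$ are bounded, and Lipschitz in $x$. For each $T>0$ there is a constant $C$, independent of $\delta$, such that*
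$$\mathbb E\sup_{t\le T}\big(|X_t-Y_t|+|\Lambda_t-\Lambda'_t|\big)\le C\sqrt\delta .$$

This contains [1, Theorem 3.3], which assumes in addition that $\sigma$ is constant and bounds only $X-Y$.

For the second result, suppose as in [1] that $q_{ij}=0$ whenever $|i-j|\ge2$. This is automatic for $N=2$. Let $\bar Q$ be the birth–death rate matrix with
$$\bar q_{i,i+1}=\sup_x q_{i,i+1}(x),\qquad \bar q_{i+1,i}=\inf_x q_{i+1,i}(x).$$
Let $W_\rho$ be the Wasserstein distance for the cost $\rho((x,i),(y,j))=|x-y|+\mathbf 1_{i\ne j}$.

**Theorem 2.** *Suppose that $b,\sigma$ are continuous, that $\bar Q$ is irreducible, and that the following hold.*

*(a) There are $\alpha_1\le\dots\le\alpha_N$ such that, for all $x,y,i$,*
$$2\langle x-y,b(x,i)-b(y,i)\rangle+2\|\sigma(x,i)-\sigma(y,i)\|^2\le\alpha_i|x-y|^2 .$$

*(b) There is $\lambda>0$ with $|\sigma(x,1)w|\ge\lambda|w|$ for all $x,w\in\mathbb R^n$.*

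*(c) $\eta:=-\max\{\operatorname{Re}\zeta:\zeta\in\operatorname{spec}(\bar Q+\operatorname{diag}\alpha)\}>0$.*

*Then there is a unique invariant probability measure $\mu$. There are $C,c>0$ such that, for all $u=(x,i)$ and $t\ge0$,*
$$W_\rho(P_t(u,\cdot),\mu)\le\int_E(1+|y|^2)\,|P_t(u,\cdot)-\mu|(dy,dj)\le C(1+|x|^2)e^{-ct}.$$

Section 4 explains precisely how this covers [1, Theorems 2.7 and 2.9].

### Previous work and what is new

**The scheme.** Order $1/2$ for state-independent switching is due to Yuan and Mao [2]. For state-dependent switching, the main work in [1] is a separate estimate of $\int_0^t\mathbb P(\Lambda_s\ne\Lambda'_s)\,ds$. It distinguishes zero, one and several Poisson points in each grid cell, conditions on agreement at grid times, and inducts over the cells.

Recent treatments of more general models also estimate the switching error separately. Pradhan and Rathia [3] bound a mismatch probability for controlled equations; they also give references on $L^2$ and $L^p$ errors. Peralta [4] studies a different scheme, for rates with memory, by propagating errors between Poisson times and bounding a decoupling probability.

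Our proof removes this step. We count the regime as one more coordinate of the error and run the usual argument for Euler's method for an ordinary differential equation. It needs no stopping time, conditioning or induction. The mismatch bound is then a consequence of Theorem 1:
$$\mathbb P(\Lambda_t\ne\Lambda_t'\text{ for some }t\le T)\le C\sqrt\delta .$$

Measuring jump coefficients in $L^1$ is an idea of Graham [5], who used it for well-posedness and propagation of chaos. The Lipschitz dependence of the intervals $\Gamma_{ij}(x)$ on $x$ is also used in [1]; we prove what we need.

**The invariant measure.** The proof in [1] uses a pathwise dominating Markov chain, exponential functionals, a reflection coupling, coupling-time estimates and a renewal argument. We follow Harris's method instead, which is well established for switching processes [6, 7, 8]. What we add is a short verification of its two inputs under (a)–(c), with no comparison process and no density estimates. We include the contraction argument of Hairer and Mattingly [9], so no ergodic theorem is assumed.

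Perron eigenvectors and monotone weights have been used for switching diffusions in [10, 11]. Coupling by change of measure comes from [12].

Besides textbook stochastic calculus and the Perron–Frobenius theorem, we use only standard well-posedness. An Itô equation with continuous coefficients satisfying an inequality of the form (a) has a unique global strong solution [13, Theorem 3.1.1]. The process $U$ is obtained by solving such equations between the successive atoms of $\Pi$.

## 2. Proof of Theorem 1

Give $\mathbb R^n\times\mathbb R$ the norm $|(x,i)|=|x|+|i|$. There is a constant $L$ such that, for all $u,v\in E$,
$$|b(u)-b(v)|+\|\sigma(u)-\sigma(v)\|+\int_0^M|h(u,z)-h(v,z)|\,dz\le L|u-v|.\tag{1}$$
Indeed, if the regimes of $u$ and $v$ differ, then $|u-v|\ge1$ and the left side is bounded. If they agree, only $h$ needs checking. The endpoints of $\Gamma_{ij}(x)$ are finite sums of rates, hence Lipschitz in $x$. The $L^1$ distance between the indicators of two intervals is at most the sum of the distances between corresponding endpoints. This proves (1).

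Put
$$D_t=\sup_{s\le t}|U_s-\hat U_s|,\qquad \Delta_s=|\hat U_s-\hat U_{\underline s}|.$$
Since $b$ and $\sigma$ are bounded, $\mathbb ED_T<\infty$ and $\mathbb E|Y_s-Y_{\underline s}|^2\le C\delta$. Also, $\Lambda'_s=\Lambda'_{\underline s}$ unless $\Pi$ has an atom during $(\underline s,s]$, which has probability at most $M\delta$. Hence
$$\mathbb E\Delta_s^2\le C\delta .\tag{2}$$

Subtracting the equations for $U$ and $\hat U$ gives
$$D_t\le\int_0^t|b(U_s)-b(\hat U_{\underline s})|\,ds+\int_0^t\!\!\int_0^M|h(U_{s-},z)-h(Y_{\underline s},\Lambda'_{s-},z)|\,\Pi(ds,dz)+I_t,$$
where $I_t=\sup_{r\le t}\big|\int_0^r(\sigma(U_s)-\sigma(\hat U_{\underline s}))\,dW_s\big|$.

Take expectations. The jump integrand is predictable, so $\Pi(ds,dz)$ becomes $ds\,dz$, after which $s-$ may be replaced by $s$. Both $\hat U_{\underline s}$ and $(Y_{\underline s},\Lambda'_s)$ lie within $D_s+\Delta_s$ of $U_s$. So (1) and (2) give, for $t\le T$,
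$$\mathbb ED_t\le2L\int_0^t\mathbb ED_s\,ds+C\sqrt\delta+\mathbb EI_t .\tag{3}$$

If $\sigma$ is constant, then $I_t=0$, and Gronwall's lemma yields $\mathbb ED_T\le C\sqrt\delta$. **This proves Shao's Theorem 3.3.**

For general $\sigma$, the Burkholder–Davis–Gundy inequality, (1), (2) and the monotonicity of $D$ give
$$\mathbb EI_t\le C\,\mathbb E\Big(D_t\int_0^tD_s\,ds\Big)^{1/2}+C\sqrt\delta\le\tfrac12\mathbb ED_t+C\int_0^t\mathbb ED_s\,ds+C\sqrt\delta .$$
Insert this in (3), absorb $\frac12\mathbb ED_t$, and apply Gronwall's lemma. ∎

## 3. Proof of Theorem 2

### Step 1. A Lyapunov function

By Perron–Frobenius there is a vector $\xi$, with all $\xi_i\ge1$, such that $(\bar Q+\operatorname{diag}\alpha)\xi=-\eta\xi$. Writing $d_i=\xi_{i+1}-\xi_i$, this says
$$\bar q_{i,i+1}d_i-\bar q_{i,i-1}d_{i-1}=-(\eta+\alpha_i)\xi_i ,$$
where the terms containing $d_0$ and $d_N$ are absent.

Since $\alpha$ is nondecreasing, there is $k$ such that the right side is nonnegative for $i\le k$ and nonpositive for $i>k$. Induction upward from $i=1$ to $k$, and downward from $i=N$ to $k+1$, shows that every $d_i\ge0$. By the definition of $\bar Q$, it follows that $Q(x)\xi\le\bar Q\xi$ for all $x$.

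Taking $y=0$ in (a) gives
$$2\langle x,b(x,i)\rangle+\|\sigma(x,i)\|^2\le\alpha_i|x|^2+C(1+|x|).$$
Set $V(x,i)=\xi_i(1+|x|^2)$. For some $K>0$, the generator $\mathcal L$ of $U$ satisfies
$$\mathcal LV=\xi_i\big(2\langle x,b\rangle+\|\sigma\|^2\big)+(1+|x|^2)(Q(x)\xi)_i\le-\eta V+C(1+|x|)\le-\tfrac\eta2(V-K).$$
Itô's formula, localization and Fatou's lemma give
$$P_tV\le e^{-\eta t/2}V+K.\tag{4}$$

### Step 2. Overlap in regime 1

In this step $b,\sigma$ denote the coefficients of regime 1, and $X$ is the corresponding diffusion without switching, started at $x$. Let $p(x,\cdot)$ be the law of $X_1$. We claim that for every $r>0$ there is $\varepsilon_r>0$ such that
$$p(x,A)+p(y,A^c)\ge\varepsilon_r\qquad\text{for all }|x|,|y|\le r\text{ and Borel }A\subset\mathbb R^n.\tag{5}$$

Put $a=\max(\alpha_1,0)/2$ and $m=4re^a$. With $Z=X-\tilde X$, solve
$$d\tilde X_t=b(\tilde X_t)\,dt+\sigma(\tilde X_t)\,dW_t+m\frac{Z_t}{|Z_t|}\,dt,\qquad\tilde X_0=y,$$
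up to $\tau=\lim_k\tau_k$, where $\tau_k=\inf\{t:|Z_t|\le1/k\}$. This is possible because, before $\tau_k$, the added drift agrees with the Lipschitz function $mZ/\max(|Z|,1/k)$.

By Itô's formula and (a), the drift of $|Z|$ is at most $a|Z|-m$. Hence
$$e^{-at}|Z_t|+m\int_0^te^{-as}\,ds$$
is a nonnegative local supermartingale on $[0,\tau)$. Stopping at $1\wedge\tau_k$ and letting $k\to\infty$ gives $me^{-a}\,\mathbb P(\tau>1)\le2r$. Thus $\mathbb P(\tau\le1)\ge\frac12$. Supermartingale convergence also gives $Z_{\tau-}=0$ on $\{0<\tau<\infty\}$. Set $\tilde X=X$ from time $\tau$ on.

Now $\tilde X$ solves the regime-1 equation driven by $W+\int g\,dt$, where
$$g_t=m\,\sigma(\tilde X_t)^{-1}\frac{Z_t}{|Z_t|}\mathbf 1_{t<\tau},\qquad |g_t|\le m/\lambda .$$
Let $G=\exp\big(-\int_0^1g\cdot dW-\frac12\int_0^1|g|^2dt\big)$. Then $\mathbb EG^{-1}\le e^{m^2/\lambda^2}$. By Girsanov's theorem, $\tilde X_1$ has law $p(y,\cdot)$ under $G\,d\mathbb P$. Since $X_1=\tilde X_1$ on $\{\tau\le1\}$, the Cauchy–Schwarz inequality gives
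$$p(x,A)+p(y,A^c)\ge\mathbb E\big[(1\wedge G)\mathbf 1_{\tau\le1}\big]\ge\frac{\mathbb P(\tau\le1)^2}{\mathbb E[1\vee G^{-1}]}\ge\frac1{4(1+e^{m^2/\lambda^2})}.$$
This proves (5).

### Step 3. Overlap for the switching process

Put $\gamma=e^{-\eta}$, $R=4K/(1-\gamma)$ and $\kappa=\min_i\bar q_{i+1,i}>0$.

Each mark of $\Pi$ is uniform on $[0,M]$ and independent of $W$, the atom times and the earlier marks. Outside regime 1, it causes a downward jump with conditional probability at least $\kappa/M$. Starting from regime $i$, require exactly $i-1$ atoms during $(0,1]$, all causing downward jumps. This gives
$$\mathbb P(\Lambda_1=1)\ge\min_{i\in S}\frac{e^{-M}\kappa^{i-1}}{(i-1)!}=:2c_0 .$$

Choose $r$ with $(R+K)/r^2\le c_0$. If the starting point $u$ satisfies $V(u)\le R$, then (4) and Markov's inequality give
$$\mathbb P(\Lambda_1=1,\ |X_1|\le r)\ge c_0 .$$
Independently of $W$ and of the past, $\Pi$ has no atom during $(1,2]$ with probability $e^{-M}$. So, for Borel $A\subset E$ and $A_1=\{x:(x,1)\in A\}$,
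$$P_2(u,A)\ge c_0e^{-M}\inf_{|x|\le r}p(x,A_1).$$
By (5), $P_2(u,A)+P_2(v,A^c)\ge\varepsilon:=c_0e^{-M}\varepsilon_r$ whenever $V(u),V(v)\le R$. Equivalently, for such $u,v$,
$$|P_2(u,\cdot)-P_2(v,\cdot)|(E)\le2-2\varepsilon .\tag{6}$$

### Step 4. Contraction, following [9]

Let $\beta=\varepsilon/(2K)$, and put $\|\nu\|_\beta=\int(1+\beta V)\,d|\nu|$ for signed measures $\nu$. With $s=V(u)+V(v)$, (4) and (6) give
$$\|P_2(u,\cdot)-P_2(v,\cdot)\|_\beta\le2-2\varepsilon\mathbf 1_{s\le R}+\beta(\gamma s+2K)\le\begin{cases}2-\varepsilon+\gamma\beta s,&s\le R,\\[2pt] 2+\frac{1+\gamma}2\beta s,&s>R.\end{cases}$$
In both cases this is at most $\theta(2+\beta s)$, for a constant $\theta<1$.

For $\nu\neq0$ with $\nu(E)=0$, integrate against $\nu^+(du)\,\nu^-(dv)/\nu^+(E)$ to get
$$\|\nu P_2\|_\beta\le\theta\|\nu\|_\beta .$$
Thus $P_2$ is a contraction on the complete space of probability measures of finite norm, and has a unique fixed point $\mu$ there. Each $\mu P_t$ is also such a fixed point, so $\mu P_t=\mu$.

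By (4), $\|\nu P_t\|_\beta\le(1+\beta K)\|\nu\|_\beta$ for all $t$. Therefore
$$\|P_t(u,\cdot)-\mu\|_\beta\le C\,V(u)\,\theta^{\lfloor t/2\rfloor},$$
which gives the second inequality of the theorem. For the first, leave the common mass of the two measures in place and use
$$\rho((x,i),(y,j))\le(1+|x|^2)+(1+|y|^2).$$

Finally, if $\pi$ is any invariant probability measure, dominated convergence gives $\pi(A)=\int P_t(u,A)\,\pi(du)\to\mu(A)$. Hence $\pi=\mu$. ∎

## 4. Relation to the printed invariant-measure theorems

Theorems 2.7 and 2.9 of [1] assert that there is a unique invariant probability measure and that $W_\rho(P_t(u,\cdot),\mu)\to0$. Both assume the following two conditions.

- **(A2)** $|b|+\|\sigma\|\le C_1$.
- **(A4)** For some $i_0\in S$, $p>2$, $C_0\in\mathbb R$ and $C_3>0$,
$$\langle x-y,b(x,i_0)-b(y,i_0)\rangle+\|\sigma(x,i_0)-\sigma(y,i_0)\|^2\le C_0|x-y|^2-C_3|x-y|^p .$$

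Under (A2), the left side of (A4) is at least $-2C_1|x-y|$. This is impossible for large $|x-y|$. So the two theorems, read literally, are vacuously true. Theorem 2 makes no use of this: it replaces (A2) by continuity and omits (A4).

**Two regimes (Theorem 2.7).** Our (a) is Shao's (A1), our (b) follows from his (A3), and (c) is his spectral condition. He also assumes that $\bar Q$ is irreducible. If $\alpha_1>\alpha_2$, exchanging the labels turns his comparison matrix into $\bar Q$. So Theorem 2 gives his conclusion, with an exponential rate.

Our hypotheses can be satisfied. Take $n=1$, $\sigma=1$ and
$$b(x,1)=-2x-x^3,\qquad b(x,2)=x/4,\qquad q_{12}(x)=\frac1{1+x^2},\qquad q_{21}(x)=2+\sin x .$$
Then $\alpha=(-4,\frac12)$, and $\bar Q+\operatorname{diag}\alpha$ has negative trace and positive determinant, so (c) holds.

**Finitely many regimes (Theorem 2.9).** We do not need Shao's restrictions on the sums $q_{i,i+1}(x)+q_{i+1,i}(x)$. His statement does not repeat condition (c), although it refers for its proof to Theorem 2.7, which uses it.

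Once (A2) is removed, some such condition is necessary. Take $n=1$, $N=2$, $\sigma=1$, $q_{12}=q_{21}=1$, $b(x,1)=-x^3$ and $b(x,2)=2x$. All his remaining hypotheses hold, including (A4). Start at $(1,2)$. Restricting to the event that no switch has occurred gives
$$\infty>\mathbb E|X_t|\ge e^{-t}e^{2t}\longrightarrow\infty ,$$
which rules out convergence in $W_\rho$.

Alternatively, one can repair Theorem 2.9 without adding (c). Keep (A4), and replace (A2) by continuity together with boundedness of $\sigma$ and of the differences $b(\cdot,i)-b(\cdot,j)$. Our proof covers this version too. For $V=1+|x|^2$ and a suitable $K$,
$$\mathcal LV\le C(1+|x|^2)-2C_3|x|^p\le-\tfrac12(V-K).$$
So (4) holds with $\eta=1$, and Steps 2–4 apply unchanged.
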